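# Cautious social evaluation under risk: simple games and oligarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study social orderings of risky allocations that satisfy Negative Certainty Independence (NCI). Miyagishima and Nakamura (2026) represent such orderings by Cautious Equally Distributed Equivalent criteria, and they single out a maximin criterion using a transfer axiom on the full preference domain. We show that their representation does not need expected-utility individuals and that, on a dense set of prospects, it needs continuity only to settle ties. We then remove the transfer axiom and the full domain. If three vNM utility functions are available, then NCI, Pareto for Equal or No Risk, and an invariance axiom force society to aggregate certainty equivalents by a simple game. Two functions do not suffice. For every set of at least three functions we determine the possible games: all simple games, the proper games, or only the oligarchies. On the full domain the axioms yield maximin over a fixed coalition. We also identify exactly the common domains on which the original maximin characterization holds.

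## 1 Introduction

A society that chooses among risky policies must decide whose attitude toward risk counts. If a reform exposes everyone to the same income risk, some people will accept it and others will not, and it seems natural to compromise between them. The society must also rank unequal riskless allocations, and this ranking should arguably not depend on risk attitudes. We ask how much room for compromise these two tasks leave to a cautious evaluator.

We adopt the framework of Miyagishima and Nakamura (2026), henceforth MN, where caution is expressed by Negative Certainty Independence (NCI; Dillenberger 2010). MN assume that individuals maximize expected utility. Their *CEDE theorem* (MN, Proposition 3) states that Continuity, NCI, Ex-post Pareto, and Pareto for Equal Risk characterize the Cautious Equally Distributed Equivalent (CEDE) criteria. Their *maximin theorem* (MN, Proposition 4) assumes the full domain. It states that Continuity, NCI, Pareto for Equal or No Risk, Invariance on Degenerate Lotteries (IDL), and Ex-post Transfer characterize the maximin CEDE criterion. We strengthen both theorems.

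Our first result derives the CEDE formula without Continuity, and for individuals who may themselves be cautious. The formula holds for every lottery with equal outcomes and every finitely supported lottery over interior allocations. Among these lotteries, a discontinuous ordering can depart from it only by breaking ties.

Our second result shows that compromise is impossible under NCI, Pareto for Equal or No Risk, and IDL once three vNM functions are available. There is then a fixed family of winning coalitions, and the social certainty equivalent of a common risk is the highest level that all members of some winning coalition attain. The three functions are arbitrary, and neither Continuity nor an equity axiom is used. We also determine the pairs of functions for which this conclusion fails.

Our third result classifies the criteria on every domain in which individuals draw their vNM functions from a common set with at least three elements. Exactly three regimes occur. For example, if everyone has constant absolute risk aversion, every simple game is possible, including majority rule. If logarithmic utility is added to this set, only maximin over a fixed coalition survives. Thus, on rich domains, the maximin form follows from rationality, efficiency, and invariance, and the transfer axiom only determines the coalition.

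Section 2 sets out the model. Section 3 treats CEDE criteria without Continuity. Section 4 derives the simple game, and Section 5 gives the classification. Section 6 concludes. The appendices contain the proofs and show that the axioms are independent.

## 2 The Model

Let $N=\{1,\dots,n\}$, $n\ge2$, be the set of individuals. Payoffs lie in $X=[\underline x,\overline x]$, where $\underline x<\overline x$, and $X^\circ$ is the interior of $X$. Allocations are elements of $\mathcal X=X^N$. We write $\mathbf x\gg\mathbf y$ if $x_i>y_i$ for all $i$.

Prospects, or lotteries, are elements of $\Delta(\mathcal X)$, the Borel probability measures on $\mathcal X$ with the weak topology. The degenerate lottery at $\mathbf x$ is $\delta(\mathbf x)$. An *equal lottery* is supported on $\{t\mathbf 1\mid t\in X\}$. We identify the equal lotteries with $\Delta(X)$ and write $\delta_t=\delta(t\mathbf 1)$.

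Let $\mathcal U$ be the set of continuous, strictly increasing functions $u:X\to\mathbb R$ with $u(\underline x)=0$ and $u(\overline x)=1$, endowed with the sup norm. For $p\in\Delta(X)$, let $c(p,u)=u^{-1}(E_pu)$. A *risk attitude* is a nonempty compact set $W\subseteq\mathcal U$, and its certainty equivalent is
$$c(p,W)=\min_{u\in W}c(p,u).$$
This is a cautious expected utility preference in the sense of Cerreia-Vioglio et al. (2015). We identify $u$ with $\{u\}$. MN's model is the case in which all attitudes are singletons.

A profile is a list $\mathbf W=(W_i)_{i\in N}$ of risk attitudes, written $\mathbf u$ when all are singletons. Let $\mathbf c(p,\mathbf W)=(c(p,W_i))_{i\in N}$ for an equal lottery $p$, and let $\mathbf c(\delta(\mathbf x),\mathbf W)=\mathbf x$. A *social ordering function* $\succsim$ assigns a complete and transitive relation $\succsim^{\mathbf W}$ on $\Delta(\mathcal X)$ to each profile in a domain $\mathcal D$.

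The following axioms are those used by MN. Each is imposed at every profile in $\mathcal D$, and we omit the superscript when no confusion can arise.

**Continuity.** All upper and lower contour sets are closed.

**Negative Certainty Independence (NCI).** If $p\succsim\delta(\mathbf x)$, then $\lambda p+(1-\lambda)r\succsim\lambda\delta(\mathbf x)+(1-\lambda)r$ for all $r\in\Delta(\mathcal X)$ and $\lambda\in(0,1)$.

**Ex-post Pareto.** If $\mathbf x\gg\mathbf y$, then $\delta(\mathbf x)\succ\delta(\mathbf y)$.

**Pareto for Equal Risk.** If $p$ and $q$ are equal lotteries and $\mathbf c(p,\mathbf W)\gg\mathbf c(q,\mathbf W)$, then $p\succ q$.

**Pareto for Equal or No Risk (PENR).** The same implication holds whenever each of $p$ and $q$ is equal or degenerate.

**Invariance on Degenerate Lotteries (IDL).** The ranking of degenerate lotteries is the same at all profiles.

**Ex-post Transfer.** Suppose that all individuals have the same attitude. If $\mathbf x$ results from $\mathbf y$ by a transfer from a richer to a poorer individual that does not reverse their ranks, then $\delta(\mathbf x)\succsim\delta(\mathbf y)$.

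PENR implies the two preceding Pareto conditions. Pareto for Equal Risk is due to Fleurbaey (2010) and PENR to Fleurbaey and Zuber (2017). IDL adapts an axiom of Chambers and Echenique (2012).

## 3 Cautious Equally Distributed Equivalent Criteria without Continuity

Without Continuity, a prospect need not be indifferent to any sure payoff. We therefore define the social certainty equivalent and the equally distributed equivalent by
$$V^{\mathbf W}(p)=\sup\{t\in X\mid p\succsim^{\mathbf W}\delta_t\},\qquad e^{\mathbf W}(\mathbf x)=V^{\mathbf W}(\delta(\mathbf x)),$$
with $\sup\emptyset=\underline x$. Since $p\succsim q$ implies $V(p)\ge V(q)$, completeness gives
$$V(p)>V(q)\ \Longrightarrow\ p\succ q. \tag{1}$$

For a function $e:\mathcal X\to X$, let $e(p)\in\Delta(X)$ be the distribution of $e(\mathbf x)$ under $p$. We call $e$ a *mean* if it is continuous, $e(t\mathbf 1)=t$ for all $t$, and $\mathbf x\gg\mathbf y$ implies $e(\mathbf x)>e(\mathbf y)$.

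A *CEDE criterion* is represented at each profile by $p\mapsto c(e(p),W^*)$, where $e$ is a mean and $W^*$ is a nonempty compact subset of the closed convex hull $\overline{\mathrm{co}}(\bigcup_iW_i)$. Both $e$ and $W^*$ may depend on the profile. For singleton attitudes this is MN's definition.

A prospect is *regular* if it is a finite mixture of equal lotteries and lotteries $\delta(\mathbf x)$ with $\mathbf x\in(X^\circ)^N$. Regular prospects are dense in $\Delta(\mathcal X)$.

**Proposition 1.** *Suppose that $\succsim$ satisfies Ex-post Pareto, Pareto for Equal Risk, and NCI. For every $\mathbf W\in\mathcal D$ there is a nonempty compact convex set $W^*\subseteq\overline{\mathrm{co}}(\bigcup_iW_i)$ such that*
$$V^{\mathbf W}(p)=c\big(e^{\mathbf W}(p),W^*\big)\quad\text{for every regular }p. \tag{2}$$
*If $\succsim$ also satisfies Continuity, then (2) holds for every prospect and $\succsim$ is a CEDE criterion.*

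By (1), society follows every strict comparison that the right-hand side of (2) makes between regular prospects.

Conversely, a CEDE criterion satisfies Continuity, Ex-post Pareto, and NCI, and it satisfies Pareto for Equal Risk when attitudes are singletons (Lemma 1). MN's CEDE theorem is therefore a special case. For general attitudes, the equivalence holds if Pareto for Equal Risk is weakened to require only respect for strict unanimity among all functions in $\bigcup_iW_i$. This weaker condition is all that our proof uses.

MN's proof applies the representation theorem of Cerreia-Vioglio et al. (2015), which assumes continuity. We use a direct separation argument, with the slack in strict Pareto comparisons taking the place of continuity. The inclusion of $W^*$ in a convex hull parallels the version of Harsanyi's (1955) theorem that Danan et al. (2015) prove for incomplete preferences. McCarthy et al. (2019) remove continuity from Harsanyi's theorem, but their application to risk retains the independence axiom.

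**Remark.** Some restriction on prospects is needed in (2). Let $B$ consist of the prospects that give positive probability to $(\underline x,\overline x,\dots,\overline x)$, together with those whose restriction to unequal allocations is not concentrated on a finite set. Start from the maximin criterion of Section 5, and move $B$ to a single indifference class below all other prospects.

A proper mixture lies in $B$ exactly when one of its components does, so NCI is preserved. PENR and IDL are also preserved. But $V=\underline x$ on $B$, so (2) fails for prospects of both kinds.

## 4 Pareto for Equal or No Risk with Three Risk Attitudes

A *simple game* is a family $G$ of subsets of $N$ that contains $N$, excludes $\emptyset$, and is closed under supersets. Its members are the *winning* coalitions. Define the mean
$$L_G(\mathbf x)=\max_{S\in G}\min_{i\in S}x_i.$$
It satisfies
$$L_G(\mathbf x)\ge t\iff\{i\mid x_i\ge t\}\in G,\qquad L_G(\mathbf x)>t\iff\{i\mid x_i>t\}\in G. \tag{3}$$
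The minimum, the maximum, and every other order statistic have this form.

**Proposition 2.** *Suppose that $\mathcal D\supseteq U^N$ for some $U\subseteq\mathcal U$ with at least three elements. If $\succsim$ satisfies PENR, NCI, and IDL, then there is a unique simple game $G$ such that*
$$V^{\mathbf W}(p)=L_G\big(\mathbf c(p,\mathbf W)\big)\quad\text{for all }\mathbf W\in\mathcal D\text{ and all }p\in\Delta(X). \tag{4}$$

We call $G$ the *game of* $\succsim$. By (4), the social certainty equivalent of an equal lottery is always that of some individual. No smoothness, concavity, or ordering of the three functions is assumed, and the rest of the domain is unrestricted.

The idea of the proof is the following. Give one coalition the function $w$ and everyone else the function $u$. If society compromises between the two groups, PENR makes its indifference curves over nearly equal allocations straight in the coordinates $(u,w)$. By IDL, the same curves must be straight for other pairs of functions. With three functions, this makes all of them affine transformations of one another near every payoff level, which is impossible. Hence every coalition either wins or loses near equality. NCI then carries this local conclusion to all equal lotteries.

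Functions of the form $L_G$ are known to arise from invariance under all increasing transformations of the scale (Marichal 2002). No such invariance is assumed here. Hayashi (2020) reaches a dictatorial conclusion from different premises, namely the ex-ante Pareto principle and monotonicity of social risk aversion in individual risk aversion.

The number three cannot be lowered. Say that $u$ is *more risk averse* than $w$ if $c(p,u)\le c(p,w)$ for all $p\in\Delta(X)$. This is a partial order on $\mathcal U$, and the terms *comparable* and *chain* refer to it.

**Example 1.** Let $u\ne w$, with $u$ more risk averse than $w$, and let $\mathcal D=\{u,w\}^N$. Put
$$e(\mathbf x)=(u+w)^{-1}\Big(u\big(\min_ix_i\big)+w\big(\max_ix_i\big)\Big).$$
Let $W^*=\{(u+w)/2\}$ when both functions occur in the profile, and let $W^*$ consist of the common function otherwise. Then $e(\mathbf c(p,\mathbf u))=c(p,W^*)$ for every equal lottery $p$. By Lemma 1, this CEDE criterion satisfies PENR, NCI, and IDL. It compromises strictly between $u$ and $w$, so (4) fails. ∎

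The pairs that permit a compromise can be described exactly. Let
$$I(u,w)=\{t\in X^\circ\mid c(p,u)<t<c(p,w)\text{ for some }p\in\Delta(X)\}.$$
Call two distinct functions $u,w$ an *exceptional pair* if, for some $\kappa>0$, the function $w-\kappa u$ is constant on every interval contained in $I(u,w)\cap I(w,u)$. Comparable pairs are exceptional because this intersection is empty.

**Proposition 3.** *Let $\mathcal D=\{u,w\}^N$ with $u\neq w$. If the pair is not exceptional, the conclusion of Proposition 2 holds. If it is exceptional, the conclusion fails for some CEDE criterion that satisfies PENR and IDL.*

## 5 Admissible Games and Oligarchic Maximin Criteria

Fix $U\subseteq\mathcal U$ with at least three elements. A simple game is *admissible* if it is the game of some social ordering function on $U^N$ that satisfies PENR, NCI, and IDL. A game is *proper* if no two winning coalitions are disjoint. It is *oligarchic* if it consists of all supersets of one nonempty coalition $S$.

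A triple of distinct functions is *restricted* if one of them is more risk averse than the other two, or if the three are collinear. Collinearity means that one is a convex combination of the other two.

**Proposition 4.**

*(a) If $U$ is a chain, every simple game is admissible.*

*(b) If $U$ is not a chain but all its triples are restricted, the admissible games are exactly the proper games.*

*(c) If $U$ contains an unrestricted triple, the admissible games are exactly the oligarchic games.*

Case (b) occurs, for example, when $U$ is the segment joining two incomparable functions. The possibility of majority rule in (a) and (b) reflects the familiar logic of median voters (Black 1948; Gans and Smart 1996) and intermediate preferences (Grandmont 1978). The condition on triples resembles Sen's (1966) value restriction. Here the voting structure is derived from the axioms, and the domain conditions are necessary as well as sufficient.

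It remains to determine how unequal allocations are ranked. Let
$$C(U)=\{\mathbf c(p,\mathbf u)\mid p\in\Delta(X),\ \mathbf u\in U^N\}.$$
Say that $U$ has *full spread* if, for all $a<b$ in $X^\circ$, there are $u,w\in U$ and $p\in\Delta(X)$ with $c(p,u)\le a$ and $c(p,w)\ge b$.

**Proposition 5.** *Let $\mathcal D=U^N$, where $U\subseteq\mathcal U$ has at least three elements. A social ordering function satisfies Continuity, PENR, NCI, and IDL if and only if there are an admissible game $G$ and a mean $e$ with $e=L_G$ on $C(U)$ such that each $\succsim^{\mathbf u}$ is represented by*
$$p\mapsto L_G\big(\mathbf c(e(p),\mathbf u)\big).$$
*If $U$ has full spread, then $e=L_G$ on all of $\mathcal X$.*

**Example 2.** Let $U$ consist of all functions with a positive constant coefficient of absolute risk aversion. By Pratt (1964), $U$ is a chain. It also has full spread. To see this, take a lottery on $\{\underline x,\overline x\}$ that puts positive probability on $\underline x$ and has expectation above $b$, and let the coefficient tend to zero and to infinity.

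The criteria in Proposition 5 then correspond one to one to the simple games. For odd $n$, one of them maximizes the expected utility of the median payoff, using the function with the median coefficient.

Now suppose $\underline x>0$ and add normalized logarithmic utility to $U$. It is incomparable with the function whose coefficient is some $\gamma\in(1/\overline x,1/\underline x)$. Both are more risk averse than a function with coefficient below $1/\overline x$. These three have no most risk averse member, and they are not collinear by (F5) in Appendix A. Hence only oligarchies remain. ∎

For a nonempty $S\subseteq N$, let $e_S(\mathbf x)=\min_{i\in S}x_i$. The *$S$-maximin criterion* is represented by
$$M_S^{\mathbf W}(p)=\min_{i\in S}c\big(e_S(p),W_i\big).$$
The case $S=N$ is MN's maximin CEDE criterion, and a singleton $S$ gives a dictatorship.

**Corollary 1.** *Suppose that $\mathcal D\supseteq U^N$, where $U\subseteq\mathcal U$ has full spread and contains an unrestricted triple. For example, $U$ may be $\mathcal U$ or the set of its concave members.*

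*(i) If $\succsim$ satisfies PENR, NCI, and IDL, there is a unique nonempty $S\subseteq N$ such that $V^{\mathbf W}(p)=M_S^{\mathbf W}(p)$ for all $\mathbf W\in\mathcal D$ and all regular $p$.*

*(ii) A social ordering function satisfies Continuity, PENR, NCI, and IDL if and only if it is an $S$-maximin criterion for some $S$.*

**Corollary 2.** *Let $\mathcal D=U^N$ for a nonempty $U\subseteq\mathcal U$. Continuity, PENR, NCI, IDL, and Ex-post Transfer characterize the maximin criterion if and only if $U$ has full spread.*

Fleurbaey and Zuber (2017), Miyagishima (2022), MN, and Ertemel (2026) all use an equity axiom to obtain a maximin evaluation of certainty equivalents. Ertemel's result, like part (i) of Corollary 1, leaves ties open. In Corollary 1 no equity axiom is imposed. Any requirement that excludes proper subsets of $N$, such as symmetry of the ranking of allocations, selects the maximin criterion. Corollary 2 shows that MN's maximin theorem holds even on the one-parameter domain of Example 2.

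## 6 Concluding Remarks

NCI and the restricted Pareto conditions produce the CEDE formula without Continuity and without expected-utility individuals. If society also satisfies PENR and ranks riskless allocations independently of risk attitudes, three vNM functions are enough to rule out every weighted compromise. What remains is a voting rule, and a single unrestricted triple turns that rule into an oligarchy.

Some questions remain open. We have not classified the ways in which discontinuous orderings can break ties, or all the criteria that exist on an exceptional pair. It would also be useful to extend the classification to domains that give different individuals different sets of attitudes.

## Appendix A: Proofs

We use five elementary facts. In the first three, $W$ is any risk attitude and $p\in\Delta(X)$.

**(F1)** The function $c(\cdot,W)$ is continuous, because $c(p,u)$ is jointly continuous and $W$ is compact.

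**(F2)** For $\lambda\in(0,1]$, the numbers $c(\lambda p+(1-\lambda)\delta_t,W)-t$ and $c(p,W)-t$ have the same sign. Both have the sign of $\min_{u\in W}(E_pu-u(t))$.

**(F3)** If $p\notin\{\delta_{\underline x},\delta_{\overline x}\}$, then $c(p,W)\in X^\circ$. Mixing such a $p$ with $\delta_{\underline x}$ strictly lowers $c(p,W)$, and mixing it with $\delta_{\overline x}$ strictly raises it.

**(F4)** Let $a=c(p,u)\le b=c(p,w)$ and $\theta\in[0,1]$. Then $s=c(p,(1-\theta)u+\theta w)$ is the unique solution in $[a,b]$ of
$$(1-\theta)\big(u(s)-u(a)\big)=\theta\big(w(b)-w(s)\big). \tag{5}$$
If $a<b$, this solution increases strictly from $a$ to $b$ as $\theta$ goes from $0$ to $1$.

**(F5)** If two members of a collinear subset of $\mathcal U$ are incomparable, then so are any two distinct members. Indeed, the functions in question lie on one segment in $\mathcal U$. By (F4), the certainty equivalent of each lottery is constant or strictly monotone along this segment, and the incomparable pair shows that both strict directions occur.

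**Lemma 1.** *A CEDE criterion satisfies Continuity, Ex-post Pareto, and NCI. It satisfies Pareto for Equal Risk at profiles of singletons. It satisfies PENR at any profile at which $e(\mathbf c(p,\mathbf W))=c(p,W^*)$ for all $p\in\Delta(X)$.*

**Proof.** Continuity follows from (F1) and the continuity of $e$. Ex-post Pareto holds because $e$ is a mean.

If $p\succsim\delta(\mathbf x)$, then $E_{e(p)}v\ge v(e(\mathbf x))$ for every $v\in W^*$. These inequalities are preserved when both prospects are mixed with $r$, which gives NCI.

At a profile of singletons, each $v\in W^*$ is a convex combination of the $u_i$, which gives Pareto for Equal Risk. Under the last hypothesis, every equal or degenerate lottery $p$ has value $e(\mathbf c(p,\mathbf W))$, which gives PENR. ∎

### Proof of Proposition 1

Fix a profile and let $W=\bigcup_iW_i$. The set $\overline{\mathrm{co}}\,W$ is compact and consists of the barycenters of probability measures on $W$. In particular, it is contained in $\mathcal U$. Define the compact convex set
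$$W^*=\{v\in\overline{\mathrm{co}}\,W\mid E_pv\ge v(t)\text{ whenever }p\in\Delta(X)\text{ and }p\succsim\delta_t\}.$$

For $p\in\Delta(X)$, let $z(p)$ be the continuous function $v\mapsto E_pv$ on $W$. For continuous functions on $W$, write $f\gg g$ if $f(v)>g(v)$ for all $v\in W$. By compactness, the gap is then uniform. If $z(p)\gg z(q)$, then $\mathbf c(p,\mathbf W)\gg\mathbf c(q,\mathbf W)$, and hence $p\succ q$.

*Step 1. Let $p,p'\in\Delta(X)$. Suppose that $E_pv>v(t)$ for all $v\in W^*$, that $z(p')\gg z(p)$, and that $t'<t$. Then $p'\succ\delta_{t'}$.*

Let $K$ be the set of continuous functions $f$ on $W$ such that
$$f\gg M\big(z(r')-z(r)\big)$$
for some $M>0$ and some finite mixtures $r'=\sum_j\pi_jp_j$ and $r=\sum_j\pi_j\delta_{t_j}$ of equal lotteries with $p_j\succsim\delta_{t_j}$ for all $j$. The set $K$ is an open convex cone that contains all strictly positive functions.

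Put $d=z(p)-z(\delta_t)$, and suppose that $d\notin K$. By the separation theorem, there is a nonzero continuous linear functional $\mu$ that is nonnegative on $K$ and satisfies $\mu(d)\le0$. This functional is positive, so after scaling it is a probability measure on $W$. Its barycenter $v$ satisfies $E_qv=\mu(z(q))$ for all $q\in\Delta(X)$. Whenever $q\succsim\delta_s$, the function $z(q)-z(\delta_s)$ lies in the closure of $K$. Hence $v\in W^*$. But $E_pv\le v(t)$, a contradiction.

Thus $d\gg M(z(r')-z(r))$ for some $M,r',r$ as above. We now convert $\delta_t$ into $p$ in small steps, in the spirit of the cancellation argument of Dubra et al. (2004). Fix $\eta\in(0,1)$ and choose an integer $m$ such that $\lambda=(1-\eta)M/m\le\eta$. For $k=0,\dots,m$, let
$$q_k=(1-\eta)\Big(\tfrac km\,p+\big(1-\tfrac km\big)\delta_t\Big)+\eta r.$$
Since $\lambda\le\eta$, the measure $q_k'=q_k+\lambda(r'-r)$ is a lottery. It is obtained from $q_k$ by replacing mass $\lambda\pi_j$ of $\delta_{t_j}$ with $p_j$, one $j$ at a time. So NCI gives $q_k'\succsim q_k$. Moreover, for $k<m$,
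$$z(q_{k+1})-z(q_k')=\frac{1-\eta}{m}\Big(d-M\big(z(r')-z(r)\big)\Big)\gg0.$$
Hence $q_{k+1}\succ q_k$ for each $k<m$, and so
$$(1-\eta)p+\eta r\succ(1-\eta)\delta_t+\eta r\quad\text{for every }\eta\in(0,1).$$
For small $\eta$, Pareto for Equal Risk ranks $p'$ above the left-hand side and $\delta_{t'}$ below the right-hand side. This proves Step 1.

*Step 2: equal lotteries.* Suppose that $W^*$ were empty. Then Step 1 would apply with $p=\delta_{\underline x}$, $t=\overline x$, $p'=\delta_s$, and $t'=s\in X^\circ$, giving $\delta_s\succ\delta_s$. So $W^*\neq\emptyset$.

Let $p\in\Delta(X)$. The definition of $W^*$ gives $V(p)\le c(p,W^*)$. Conversely, take $t',t\in X$ with $t'<t<c(p,W^*)$. Then $z(p)\gg0$. For small $\gamma>0$, the lottery $p^-=(1-\gamma)p+\gamma\delta_{\underline x}$ satisfies $c(p^-,W^*)>t$ and $z(p)\gg z(p^-)$. Step 1 gives $p\succ\delta_{t'}$. Therefore $V(p)=c(p,W^*)$.

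*Step 3: regular prospects.* This step adapts the replacement argument in MN's Lemma 1. Write $e=e^{\mathbf W}$ and $p=\pi_0p_0+\sum_j\pi_j\delta(\mathbf x^j)$, where $p_0$ is equal and each $\mathbf x^j$ is interior. By Ex-post Pareto, $e(t\mathbf 1)=t$, and $e(\mathbf x^j)$ lies between the least and the greatest coordinate of $\mathbf x^j$. For small $\varepsilon>0$, (1) therefore gives
$$\delta_{e(\mathbf x^j)+\varepsilon}\succ\delta(\mathbf x^j)\succ\delta_{e(\mathbf x^j)-\varepsilon}.$$
Let $p_\varepsilon^\pm=\pi_0p_0+\sum_j\pi_j\delta_{e(\mathbf x^j)\pm\varepsilon}$. Applying NCI to one outcome at a time yields $p_\varepsilon^+\succsim p\succsim p_\varepsilon^-$. By Step 2,
$$c(p_\varepsilon^+,W^*)\ge V(p)\ge c(p_\varepsilon^-,W^*).$$
Letting $\varepsilon\to0$ gives (2).

*Step 4: Continuity.* By (1), (2), and (F3), every finitely supported lottery over interior allocations is ranked strictly between $\delta_{\overline x}$ and $\delta_{\underline x}$. These lotteries are dense, so Continuity gives $\delta_{\overline x}\succsim p\succsim\delta_{\underline x}$ for all $p$.

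The closed sets $\{t\mid p\succsim\delta_t\}$ and $\{t\mid\delta_t\succsim p\}$ are thus nonempty and cover $X$, so they meet. Hence $p\sim\delta_{V(p)}$. It follows that $V$ represents $\succsim$ and is continuous, and that $e$ is a mean. Both sides of (2) are now continuous in $p$, so (2) extends to all prospects. ∎

### Proof of Proposition 2

We need two lemmas. Under Continuity and expected utility, the first is the observation behind MN's equation (4).

**Lemma 2.** *Under PENR and NCI, $e^{\mathbf W}(\mathbf c(p,\mathbf W))=V^{\mathbf W}(p)$ for all $p\in\Delta(X)$.*

**Proof.** This is clear for $p=\delta_{\underline x}$ and $p=\delta_{\overline x}$. Otherwise, let $p^+$ and $p^-$ be mixtures of $p$ with a small amount of $\delta_{\overline x}$ and $\delta_{\underline x}$, respectively. By (F3) and PENR, $p^+\succ\delta(\mathbf c(p,\mathbf W))\succ p^-$. Hence $V(p^+)\ge e(\mathbf c(p,\mathbf W))\ge V(p^-)$. By Proposition 1 and (F1), $V$ is continuous on $\Delta(X)$, so we may let $p^\pm\to p$. ∎

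Call an interval $J$ *adapted to* $(u,w)$ if, for all $a<b$ in $J$, some $p\in\Delta(X)$ has $c(p,u)=a$ and $c(p,w)=b$.

**Lemma 3.** *(i) If $c(p,u)<c(p,w)$, then $[c(p,u),c(p,w)]$ is adapted to $(u,w)$. In particular, $I(u,w)$ is open, and each of its points has an adapted neighborhood.*

*(ii) Given $t\in X^\circ$, any finitely many distinct members of $\mathcal U$ can be labeled $u_1,u_2,\dots$ so that $t\in I(u_k,u_l)$ whenever $k<l$.*

**Proof.** (i) Let $c(p,u)\le a<b\le c(p,w)$. Mixing $p$ with $\delta_{c(p,w)}$ leaves the certainty equivalent for $w$ unchanged, and a suitable weight raises that for $u$ to $a$. Mixing the result with $\delta_a$ keeps the latter at $a$, and a suitable weight lowers the former to $b$.

(ii) Let $P(u)=\{p\in\Delta(X)\mid c(p,u)>t\}$. If some $p$ lies in $P(w)\setminus P(u)$, then mixing it with a little $\delta_{\underline x}$ shows that $t\in I(u,w)$.

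Next suppose that $P(u)=P(w)$. Considering lotteries on two points $x<t<y$ gives
$$\frac{w(t)-w(x)}{u(t)-u(x)}=\frac{w(y)-w(t)}{u(y)-u(t)}\quad\text{for all }x<t<y.$$
So $w$ is an affine transformation of $u$, and $w=u$ by normalization. Distinct functions therefore have distinct sets $P(\cdot)$. Label them successively, each time choosing a function whose set is minimal under inclusion among those remaining. Then $P(u_l)\not\subseteq P(u_k)$ for $k<l$. ∎

We now prove the proposition, and we may assume that $U$ has exactly three elements. By IDL, $e^{\mathbf W}=e$ does not depend on the profile. By Ex-post Pareto, $\mathbf x\gg\mathbf y$ implies $e(\mathbf x)\ge e(\mathbf y)$. For $a<b$ and $T\subseteq N$, let $(a,b)_T$ be the allocation that gives $b$ to the members of $T$ and $a$ to everyone else.

*Step 1: the type of a coalition.* Fix a nonempty $T\subsetneq N$. For distinct $u,w\in U$, consider the profile that gives $w$ to $T$ and $u$ to $N\setminus T$. Its set $W^*$ lies in the segment from $u$ to $w$. Let $\theta(u,w)$ be the least $\theta$ such that $(1-\theta)u+\theta w\in W^*$.

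Suppose that $a<b$ lie in an interval adapted to $(u,w)$. By Lemma 2 and (F4), $s=e((a,b)_T)$ is the solution of (5) with $\theta=\theta(u,w)$. Thus $s=a$ if $\theta(u,w)=0$, $s=b$ if $\theta(u,w)=1$, and $a<s<b$ otherwise. We call these three cases *losing*, *winning*, and *intermediate*.

By Lemma 3, each $t\in X^\circ$ has a neighborhood adapted to some pair. The case that occurs can be read from $e$ on an arbitrarily small neighborhood of $t$, so it is the same for all such pairs. It is a locally constant function of $t$, and hence constant on $X^\circ$. We call it the *type* of $T$.

*Step 2: no coalition is intermediate.* Suppose that $T$ is intermediate, and fix $t\in X^\circ$. By Lemma 3, we can label $U=\{u_1,u_2,u_3\}$ and find an open interval $J\ni t$ that is adapted to $(u_1,u_2)$, $(u_1,u_3)$, and $(u_2,u_3)$. For $k<l$, put
$$\rho_{kl}=\frac{\theta(u_k,u_l)}{1-\theta(u_k,u_l)}\in(0,\infty).$$
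For $a<s<b$ in $J$, each of the following three equations is equivalent to $e((a,b)_T)=s$:
$$u_k(s)-u_k(a)=\rho_{kl}\big(u_l(b)-u_l(s)\big),\qquad 1\le k<l\le3.$$

Fix $s\in J$. For every $b>s$ close enough to $s$, some $a\in J$ with $a<s$ solves the equation for $(k,l)=(1,2)$. It then also solves the equation for $(1,3)$, so
$$\rho_{12}\big(u_2(b)-u_2(s)\big)=\rho_{13}\big(u_3(b)-u_3(s)\big).$$
The continuous function $\rho_{12}u_2-\rho_{13}u_3$ is thus constant on a right neighborhood of each point of $J$. Hence it is constant on $J$. In the same way, the equations for $(1,3)$ and $(2,3)$ show that $u_1/\rho_{13}-u_2/\rho_{23}$ is constant on a left neighborhood of each point of $J$, and hence on $J$.

So any two members of $U$ are affine transformations of each other near every $t\in X^\circ$. The coefficients are unique because the functions are strictly increasing. They are therefore locally constant in $t$, and hence constant on $X^\circ$. Normalization makes the members of $U$ equal, a contradiction.

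*Step 3: allocations near equality.* Let $G$ consist of $N$ and the coalitions of winning type. Each $t\in X^\circ$ lies in an open interval $J\subseteq X^\circ$ such that, for all $T\subseteq N$ and all $a<b$ in $J$,
$$e\big((a,b)_T\big)=\begin{cases}b&\text{if }T\in G,\\ a&\text{if }T\notin G.\end{cases} \tag{6}$$
Suppose that $T\in G$ and $T\subseteq T'$. For $a<a'<b<b'$ in $J$, we have $(a',b')_{T'}\gg(a,b)_T$. So $e((a',b')_{T'})\ge b>a'$, and $T'\in G$. Thus $G$ is a simple game.

We claim that (6) implies $e=L_G$ on $J^N$. Let $\mathbf x\in J^N$ and $s=L_G(\mathbf x)$. By (3), $T=\{i\mid x_i\ge s\}$ wins and $T'=\{i\mid x_i>s\}$ loses.

Choose $a<b<s$ in $J$ with $a<\min_ix_i$. Then $\mathbf x\gg(a,b)_T$, so $e(\mathbf x)\ge b$. Choose $s<a'<b'$ in $J$ with $b'>\max_ix_i$. Then $(a',b')_{T'}\gg\mathbf x$, so $e(\mathbf x)\le a'$. Letting $b\uparrow s$ and $a'\downarrow s$ proves the claim.

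*Step 4: all equal lotteries.* Take any $\mathbf W\in\mathcal D$ and $p\in\Delta(X)$, and let $t=V^{\mathbf W}(p)$. If $t\notin X^\circ$, then $p=\delta_t$ by (F3), and (4) is clear.

Otherwise, take $J\ni t$ as in Step 3 and put $p_\lambda=\lambda p+(1-\lambda)\delta_t$. By Proposition 1 and (F2), $V^{\mathbf W}(p_\lambda)=t$. For small $\lambda>0$, the vector $\mathbf c(p_\lambda,\mathbf W)$ lies in $J^N$. Step 3 and Lemma 2 then give $L_G(\mathbf c(p_\lambda,\mathbf W))=t$. By (F2), the coalitions $\{i\mid c(\cdot,W_i)\ge t\}$ and $\{i\mid c(\cdot,W_i)>t\}$ are the same at $p$ as at $p_\lambda$. Hence (3) gives $L_G(\mathbf c(p,\mathbf W))=t$.

Finally, choose $u,w\in U$ and $p$ with $c(p,u)<c(p,w)$. At the profile of Step 1, equation (4) determines whether $T$ wins. So $G$ is unique. ∎

### Proof of Proposition 3

The preceding proof uses a third function only in Step 2. For the first assertion, it therefore suffices to show that an intermediate coalition $T$ makes the pair exceptional.

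We may assume that $I(u,w)\cap I(w,u)\neq\emptyset$. Then $\theta=\theta(u,w)$ and $\theta'=\theta(w,u)$ both lie in $(0,1)$. Each point of the intersection lies in an open interval $J$ adapted to both $(u,w)$ and $(w,u)$. For $a<b$ in $J$, equation (5) shows that the two quantities
$$(1-\theta)u(a)+\theta w(b)\quad\text{and}\quad(1-\theta')w(a)+\theta'u(b)$$
are strictly increasing functions of $e((a,b)_T)$. So each determines the other.

Split $J$ at any point into open intervals $J_1<J_2$, and let $a\in J_1$ and $b\in J_2$. Set $\xi=(1-\theta)u(a)$ and $\zeta=\theta w(b)$. Write the second quantity as $f(\xi)+g(\zeta)$, with $f$ and $g$ continuous. It depends only on $\xi+\zeta$, so
$$f(\xi+h)-f(\xi)=g(\zeta+h)-g(\zeta)$$
whenever both sides are defined. Hence $f$ and $g$ are affine with a common slope.

Thus $w$ is an affine function of $u$ on $J_1$ and on $J_2$, and the product of the two slopes is $(1-\theta)\theta'/(\theta(1-\theta'))$. Since the splitting point is arbitrary, the two slopes coincide. Their common value $\kappa$ is the square root of this constant and does not depend on $J$. The pair is exceptional.

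Conversely, suppose that the pair is exceptional with constant $\kappa$. Let
$$R(u,w)=\{(c(p,u),c(p,w))\mid p\in\Delta(X),\ c(p,u)\le c(p,w)\}.$$
The pairs $(E_pu,E_pw)$ form the convex hull of the graph of $w\circ u^{-1}$. Hence $R(u,w)=\{(a,b)\mid a\le b\le B_{uw}(a)\}$, where $B_{uw}=w^{-1}\circ\hat\varphi\circ u$ and $\hat\varphi$ is the least concave majorant of $w\circ u^{-1}$. The function $B_{uw}$ is continuous and nondecreasing. Define
$$F(a,b)=\begin{cases}(\kappa u+w)^{-1}\big(\kappa u(a)+w(b)\big)&\text{on }R(u,w),\\ (\kappa u+w)^{-1}\big(w(a)+\kappa u(b)\big)&\text{on }R(w,u).\end{cases}$$
If a point with $a<b$ belongs to both sets, the open interval from $a$ to $b$ lies in $I(u,w)\cap I(w,u)$. Then $w(a)-\kappa u(a)=w(b)-\kappa u(b)$, and the two formulas agree. So $F$ is well defined and continuous, and $a\le F(a,b)\le b$.

Take two points $(a,b)$ and $(a',b')$ in its domain with $a<a'$ and $b\le b'$. If $b<a'$, then clearly $F(a,b)<F(a',b')$. Otherwise, $(a',b)$ belongs to whichever of the two sets contains $(a,b)$, and also to whichever contains $(a',b')$. Hence $F(a,b)<F(a',b)\le F(a',b')$. With $B=\max\{B_{uw},B_{wu}\}$, it follows that
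$$e(\mathbf x)=F\Big(\min_ix_i,\ \min\big\{\max_ix_i,\,B(\min_ix_i)\big\}\Big)$$
is a mean.

Let $W^*=\{(\kappa u+w)/(1+\kappa)\}$ when both functions occur in the profile, and let $W^*$ consist of the common function otherwise. By construction, $e(\mathbf c(p,\mathbf u))=c(p,W^*)$ for all $p\in\Delta(X)$. Lemma 1 gives PENR, and IDL holds because $e$ does not depend on the profile. By (F4), equation (4) fails whenever both functions occur and $c(p,u)\ne c(p,w)$. ∎

### Proof of Proposition 4

**Lemma 4.** *Let $W$ be a risk attitude and let $u\in\mathcal U$. If $c(\cdot,W)=c(\cdot,u)$ on a nonempty open subset of $\Delta(X)$, then $c(\cdot,W)\le c(\cdot,u)$ everywhere.*

**Proof.** Take $p_0$ in the open set and any $q\in\Delta(X)$, and put $s=c(q,u)$. For small $\eta>0$, the lotteries $p_1=(1-\eta)p_0+\eta q$ and $p_2=(1-\eta)p_0+\eta\delta_s$ and their midpoint $p$ all lie in the open set. They have the same certainty equivalent $t$ for $u$, and hence for $W$.

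Choose $v\in W$ with $E_pv=v(t)$. Both $E_{p_1}v$ and $E_{p_2}v$ are at least $v(t)$, and their average is $v(t)$, so they are equal. Therefore $E_qv=v(s)$ and $c(q,W)\le s$. ∎

Applying Lemma 4 in both directions shows that distinct $u,w\in\mathcal U$ cannot have equal certainty equivalents on a nonempty open set. Hence three distinct functions have pairwise distinct certainty equivalents on a dense open set.

**Lemma 5.** *An unrestricted triple can be labeled $u_0,u_1,u_2$ so that $u_0$ has the strictly highest certainty equivalent for some lottery, and each of $u_1$ and $u_2$ has the strictly lowest for some lottery.*

**Proof.** Call a member *high* if its certainty equivalent is strictly highest for some lottery, and define *low* similarly. At least one member is high and at least one is low. If all three are low, let $u_0$ be any high member. If only one is low, then by density it is more risk averse than the other two, which is excluded.

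So suppose that exactly $u_1$ and $u_2$ are low, and suppose that the remaining member $u_0$ is not high. By density, $c(p,u_0)$ lies between $c(p,u_1)$ and $c(p,u_2)$ for every $p$. The open sets $I(u_1,u_2)$ and $I(u_2,u_1)$ are nonempty, and they cover $X^\circ$ by Lemma 3. So they share a point $t$.

Put $\tilde u_k=u_k-u_k(t)$. For a finite nonnegative measure $\mu$ on $X$, let $m(\mu)=(\int\tilde u_1\,d\mu,\int\tilde u_2\,d\mu)$. The range of $m$ is a convex cone. By the choice of $t$, and using $\delta_{\underline x}$ and $\delta_{\overline x}$, it meets all four open quadrants. Hence it equals $\mathbb R^2$.

If $m(\mu)=0$ and $\mu\neq0$, the normalization of $\mu$ has certainty equivalent $t$ for $u_1$ and $u_2$, and therefore for $u_0$. Thus $m(\mu)=0$ implies $\int\tilde u_0\,d\mu=0$. Now let $m(\mu)=m(\mu')$. Adding to both measures a measure $\nu$ with $m(\nu)=-m(\mu)$ shows that $\int\tilde u_0\,d\mu=\int\tilde u_0\,d\mu'$.

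So this integral is a function of $m(\mu)$. That function is additive and positively homogeneous on $\mathbb R^2$, and hence linear. Taking point masses gives $\tilde u_0=\alpha\tilde u_1+\beta\tilde u_2$. By normalization, $u_0=\alpha u_1+\beta u_2$ with $\alpha+\beta=1$. The triple is collinear, a contradiction. ∎

*Necessity.* Let $G$ be admissible. At each profile, Propositions 1 and 2 give $L_G(\mathbf c(\cdot,\mathbf u))=c(\cdot,W^*)$ on $\Delta(X)$, so Lemma 4 applies to this function.

Suppose that $U$ contains incomparable functions $u,w$ and that $G$ is not proper. Then some $T$ and its complement both win. Give $u$ to $T$ and $w$ to $N\setminus T$. The social certainty equivalent is $\max\{c(\cdot,u),c(\cdot,w)\}$, which equals $c(\cdot,u)$ on a nonempty open set. Lemma 4 gives $c(\cdot,w)\le c(\cdot,u)$, a contradiction. So $G$ is proper unless $U$ is a chain.

Now let $u_0,u_1,u_2\in U$ be as in Lemma 5. Suppose that $S$ and $T$ win but $S\cap T$ loses. Give $u_0$ to $S\cap T$, $u_1$ to $S\setminus T$, and $u_2$ to $N\setminus S$. The first group loses alone, but it wins together with either of the other two.

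On the nonempty open set where $u_0$ is strictly highest, we therefore have $V=\max\{c(\cdot,u_1),c(\cdot,u_2)\}$. Hence, for some $k\in\{1,2\}$, we have $V=c(\cdot,u_k)$ on a nonempty open set. By Lemma 4, $V\le c(\cdot,u_k)$ everywhere. But at a lottery for which $u_k$ is strictly lowest, the other two groups form a winning coalition, and (3) gives $V>c(\cdot,u_k)$. This is a contradiction. So $G$ is closed under intersections and is therefore oligarchic.

*Sufficiency.* It is enough to find, for each $\mathbf u\in U^N$, a nonempty set $S\subseteq N$ such that
$$L_G\big(\mathbf c(p,\mathbf u)\big)=\min_{i\in S}c(p,u_i)\quad\text{for all }p\in\Delta(X). \tag{7}$$
Indeed, the CEDE criterion with $e=L_G$ and $W^*=\{u_i\mid i\in S\}$ then satisfies the axioms by Lemma 1, and its game is $G$. For an oligarchic game, (7) is immediate.

In cases (a) and (b), we first partition $U$ into a collinear set $\Lambda$ and a chain $\Gamma$, with every member of $\Gamma$ more risk averse than every member of $\Lambda$. In case (a), take $\Lambda=\emptyset$.

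In case (b), choose incomparable $u,w\in U$. Let $\Lambda$ consist of the members of $U$ on the line through them, and let $\Gamma=U\setminus\Lambda$. By (F5), distinct members of $\Lambda$ are incomparable. A triple consisting of $v\in\Gamma$ and two members of $\Lambda$ is not collinear. It therefore has a most risk averse member, which must be $v$.

Suppose that $v,v'\in\Gamma$ were incomparable. Then $\{v,v',u\}$ would have no most risk averse member. By (F5) it would not be collinear either, since $v$ and $u$ are comparable. This is excluded, so $\Gamma$ is a chain.

Fix a profile and let $P=\{i\mid u_i\in\Lambda\}$. Suppose first that $P$ loses. Add the other individuals to $P$ one at a time, from the least to the most risk averse. Let $k$ be the individual whose arrival first makes the coalition win. By (3), equation (7) holds with $S=\{k\}$.

Suppose next that $P$ wins. This occurs only in case (b), where $G$ is proper. List the members of $P$ as $i_1,\dots,i_m$ in the order of their functions along the line. Let $k$ be the largest index such that $\{i_k,\dots,i_m\}$ wins, and let $l$ be the smallest index such that $\{i_1,\dots,i_l\}$ wins. Properness gives $k\le l$.

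By (F4), the certainty equivalents of any $p$ are monotone along the list, and they are at least as high as those outside $P$. If they are nondecreasing, (3) gives
$$L_G(\mathbf c(p,\mathbf u))=c(p,u_{i_k})\le c(p,u_{i_l}).$$
If they are nonincreasing, it gives
$$L_G(\mathbf c(p,\mathbf u))=c(p,u_{i_l})\le c(p,u_{i_k}).$$
So (7) holds with $S=\{i_k,i_l\}$. ∎

### Proof of Proposition 5

Suppose that the four axioms hold. By Proposition 1 and IDL, $\succsim$ is a CEDE criterion whose mean $e$ does not depend on the profile. Proposition 2 gives an admissible game $G$ and the stated representation. Lemma 2 gives $e=L_G$ on $C(U)$.

Conversely, let $G$ be admissible and let $e$ be a mean with $e=L_G$ on $C(U)$. By Propositions 1 and 2, at each profile $L_G(\mathbf c(\cdot,\mathbf u))=c(\cdot,W^*)$ for a compact set $W^*$ of convex combinations of the $u_i$. The stated function therefore defines a CEDE criterion, and $e(\mathbf c(p,\mathbf u))=c(p,W^*)$ for all $p\in\Delta(X)$. Lemma 1 gives Continuity, NCI, and PENR. IDL holds because $e$ does not depend on the profile.

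Finally, suppose that $U$ has full spread. By Lemma 3(i), $C(U)$ contains every allocation $(a,b)_T$ with $a<b$ in $X^\circ$. By Lemma 2 and (4), equation (6) holds with $J=X^\circ$. The claim in Step 3 of the proof of Proposition 2 then gives
$$e=L_G\quad\text{on }(X^\circ)^N. \tag{8}$$
The derivation of (8) does not use Continuity. When $e$ is continuous, the equality extends to $\mathcal X$. ∎

### Proofs of the corollaries

**Corollary 1.** Let $G$ be the game of $\succsim$. Restricting $\succsim$ to $U^N$ and applying Proposition 4(c) shows that $G$ is oligarchic, say with coalition $S$. By (8), $e=e_S$ on interior allocations. Equations (2) and (4) now give (i), and $S$ is unique because $G$ is.

Under Continuity, $V^{\mathbf W}$ is continuous and represents $\succsim^{\mathbf W}$, so the identity in (i) extends to all prospects. Conversely, the $S$-maximin criterion is the CEDE criterion with $e=e_S$ and $W^*=\bigcup_{i\in S}W_i$. It satisfies IDL, and it satisfies the other three axioms by Lemma 1. ∎

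**Corollary 2.** The maximin criterion satisfies all five axioms on every domain.

Suppose that $U$ has full spread. For fixed $u$ and $w$, the set of pairs $(c(p,u),c(p,w))$ is compact and excludes $(\underline x,\overline x)$. Hence $U$ is infinite, and Proposition 5 gives $e=L_G$. Let $T$ be a minimal winning coalition, and suppose that $T\ne N$. Starting from $(a,b)_T$, transfer a small amount from a member of $T$ to a nonmember. Those who still receive $b$ form a losing coalition, so $e$ falls below $b$. This violates Ex-post Transfer. Thus $G=\{N\}$, and $\succsim$ is the maximin criterion.

Suppose instead that full spread fails for some $a<b$ in $X^\circ$. Write $m(\mathbf x)=\min_ix_i$, $\bar m(\mathbf x)=\frac1n\sum_ix_i$, and $b'=(a+(n-1)b)/n$. Define
$$e(\mathbf x)=m(\mathbf x)+\tfrac12\min\big\{(a-m(\mathbf x))^+,\ (\bar m(\mathbf x)-b')^+\big\}.$$
This function is continuous, strictly increasing in $m$, and nondecreasing in $\bar m$. The second term is positive only if $\min_ix_i<a$ and $\max_ix_i>b$. Hence $e$ is a mean, and it equals $m$ on $C(U)$.

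By Lemma 1, the CEDE criterion with this $e$ and $W^*=\{u_1,\dots,u_n\}$ satisfies Continuity, NCI, and PENR. It also satisfies IDL. It satisfies Ex-post Transfer because a progressive transfer preserves $\bar m$ and does not lower $m$. However, $e>m$ at $(a-\varepsilon,\overline x,\dots,\overline x)$ for small $\varepsilon>0$. So it is not the maximin criterion. ∎

## Appendix B: Independence of the Axioms

We consider Corollary 1(ii) with $\mathcal D=\mathcal U^N$. Each ordering below satisfies three of the four axioms and is not an $S$-maximin criterion, so it violates the remaining one. All but the third are taken from MN. For a general prospect, $E_pu_i$ denotes the expectation of $u_i(x_i)$.

**Continuity.** Order prospects lexicographically by $(E_pu_1,\dots,E_pu_n)$.

**PENR.** Declare all prospects indifferent.

**NCI.** Use the representation $\max_ic(e(p),u_i)$ with $e(\mathbf x)=\max_ix_i$.

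**IDL.** Use the representation $\sum_iE_pu_i$.
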